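# Hop-Spanner Lower Bounds from Point–Line Incidences of Large Girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-vertex graph has a $(2k-1)$-hop spanner with $O(n^{1+1/k})$ edges. The densest known graphs of large girth show that the exponent cannot be smaller than about $1+\frac{4}{5k}$ for large $k$. Intersection graphs of curves in the plane are much easier: a near-linear number of edges suffices for 3 hops.

We show that segments in $\mathbb R^3$ already attain the best asymptotic lower bound known for arbitrary graphs. (1) There are $n$ points and $n$ lines in the real plane whose incidence graph has girth greater than $2k$ and $\Omega_k(n^{1+4/(5k+O(1))})$ edges. The best previous exponent was $1+\frac1{2k}$. (2) The same bound holds for the size of $2k$-hop spanners of $n$ segments, or tetrahedra, in $\mathbb R^3$. (3) A second construction gives the exponent $1+\frac{2}{3k+16}$ in both settings. (4) Simplices in $\mathbb R^d$ require $n^{4/3-O(1/d)}$ edges for 5 or 6 hops and $n^{6/5-O(1/d)}$ edges for 9 or 10 hops. These exponents are optimal in the limit $d\to\infty$.

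## 1 Introduction

A *$t$-hop spanner* of a graph $G$ is a spanning subgraph in which the endpoints of each edge of $G$ are at distance at most $t$. The greedy algorithm of Althöfer et al. [1] produces one with $O(n^{1+1/\lceil t/2\rceil})$ edges. Lower bounds come from girth: if $G$ is bipartite and has girth greater than $2k$, then its only $2k$-hop spanner is $G$ itself.

A family of graphs with $n$ vertices and degree about $\Delta$ has *girth constant* $c$ if its girth is about $c\log_\Delta n$. This corresponds to about $n^{1+c/(2k)}$ edges at girth $2k$. Random constructions give $c=1$, and the Moore bound gives $c\le2$. Margulis [10] and Lubotzky, Phillips, and Sarnak [9] reached $c=4/3$; see also [8]. The record was recently raised to $8/5$ by quotients of the tree of a unitary group [12].

**Hop-Spanners and Geometry.** Conroy and Tóth [5] constructed near-linear hop spanners for several families of planar objects. They asked which other classes of intersection graphs beat the general bound, and they named strings and semi-algebraic sets in $\mathbb R^d$ among the candidates. For strings, Chan and Huang [4] obtained $O(n\log^3n)$ edges with 3 hops. For semi-algebraic sets, Bhore et al. [3] improved the 3-hop bound to $O(n^{3/2-\varepsilon})$, where $\varepsilon>0$ depends on the complexity of the sets. They also proved an $\Omega(n^{4/3})$ lower bound for tetrahedra in $\mathbb R^3$, and noted that their upper bound method yields nothing for 5 or more hops. We prove lower bounds in this remaining range.

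**Our Contributions.**

1. Point–line incidence graphs in $\mathbb R^2$ attain the girth constant $8/5$ in the limit of large girth (Theorem 1 in Section 3). Consequently, $2k$-hop spanners for segments in $\mathbb R^3$ may need $\Omega_k(n^{1+4/(5k+C)})$ edges (Corollary 1).
2. The absolute constant $C$ is large. A separate construction gives $\Omega(n^{1+2/(3k+16)})$ edges, which improves on previous work for every $k>16$ (Theorem 2 in Section 4).
3. For $t\in\{5,6,9,10\}$, no improvement of the general exponent holds for simplices in all dimensions (Theorem 3 in Section 5).

**Related Previous Work.** Mirzaei, Suk, and Verstraëte [11] transferred finite-field graphs of large girth to the real plane, and obtained $n^{1+\Theta(1/k^2)}$ incidences. Suk and Tomon [14, Lemma 9] improved this to $n^{1+1/(2k)-o(1)}$, which corresponds to the girth constant 1 of random constructions. We know of no earlier planar construction with a girth constant above 1. Guth and Silier [7] used quadratic number fields to build extremal examples for the Szemerédi–Trotter theorem.

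**Relation to Congruence Graphs.** The graphs in [9, 10] join a matrix $X$ to $Xs$ modulo a large prime $Q$, where $s$ ranges over a set of small integer matrices. There are two obstacles to a geometric realization. The neighbors of a vertex are not collinear, and an unwanted incidence cannot be deleted.

Our main idea is a division with remainder, $a=sg-e\xi$, in a module over a real number field. It turns the relation $X'=Xs$ into
$$X'g=Xa+(Xe)\xi ,$$
which is the equation of a line with parameter $\xi$. Recording $a$, $g$, $\xi$, and the carries modulo $Q$ enlarges the graph only by a fixed power of its degree, so the girth constant is preserved. This lifting (Section 3.4) is the new ingredient. The constant $8/5$ and the unitary tree come from [12] and the work cited there. Sections 3.1–3.3 derive a version of that construction with the size estimates that the lifting requires.

**Definitions.** A bipartite graph is *representable* if its two parts can be mapped to points and to lines of a real projective space so that adjacency coincides with incidence. The maps need not be injective. A graph homomorphism is *locally injective* if it is injective on the neighborhood of each vertex. We use the fact that, for large $x$, a fixed reduced residue class contains a prime in $[x,2x]$.

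## 2 From Incidence Graphs to Hop-Spanners

**Observation 1.** If there is a locally injective homomorphism $G\to\Gamma$, then $\operatorname{girth}(G)\ge\operatorname{girth}(\Gamma)$.

*Proof.* A cycle maps to a closed non-backtracking walk of the same length, and such a walk contains a cycle. ∎

**Lemma 1.** Let $G$ be a representable graph with $N$ vertices, $E$ edges, and girth greater than $2k\ge4$. For every $n\ge N$, there are $n$ points and $n$ lines in $\mathbb R^2$ whose incidence graph has girth greater than $2k$ and at least $\lfloor n/N\rfloor(E-N)$ edges.

*Proof.* Repeatedly delete vertices of degree at most 1. This removes at most $N$ edges. A generic projection to the plane preserves both incidences and non-incidences. Since $G$ has no 4-cycle, the remaining vertices have distinct neighborhoods, so they are represented by distinct objects. Choose a generic line at infinity, take $\lfloor n/N\rfloor$ generic translates of the configuration, and pad with isolated points and lines. ∎

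**Lemma 2.** The incidence graph of finitely many distinct points and finitely many affine subspaces of $\mathbb R^a$ is an intersection graph of simplices in $\mathbb R^{a+1}$. For points and lines in the plane, the simplices can be segments or tetrahedra.

*Proof.* Replace a point $x$ by the segment $\{x\}\times[0,1]$. In each subspace, choose a simplex that contains all the given points of that subspace. Raise these simplices to distinct heights in $(0,1)$. Disjoint compact sets remain disjoint under a slight enlargement, so the simplices can also be made full-dimensional. ∎

## 3 Planar Incidence Graphs with Girth Constant 8/5

Fix $k\ge2$, and put $r=1123$. Constants in asymptotic notation may depend on $k$ in this section. The main theorem rests on the following lemma.

**Lemma 3.** For every sufficiently large prime $p$ in a fixed reduced residue class, there is a representable graph with girth greater than $2k$, with $O(p^{15k/4+95+72r})$ vertices, and with average degree $\Omega(p^{3-1/k})$.

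Sections 3.1–3.3 construct an abstract graph $\Gamma$ of large girth. Section 3.4 lifts it to real space and proves Lemma 3. We first derive the consequences.

**Theorem 1.** There is an absolute constant $C$ such that, for every $k\ge2$ and every $n$, there are $n$ points and $n$ lines in $\mathbb R^2$ whose incidence graph has girth greater than $2k$ and $\Omega_k(n^{1+4/(5k+C)})$ edges.

*Proof.* We may assume that $n$ is large. Let $\kappa=15k/4+95+72r$, and choose $p=\Theta(n^{1/\kappa})$ so that the graph in Lemma 3 has at most $n$ vertices. Lemma 1 gives $\Omega(n^{1+(3-1/k)/\kappa})$ incidences. For $C=130000$ and all $k\ge2$, we have $(3-1/k)/\kappa\ge4/(5k+C)$. ∎

Lemma 2 now gives the bound for spanners.

**Corollary 1.** For every $k\ge2$ and $n\geq 2$, there are $n$ segments (or tetrahedra) in $\mathbb R^3$ such that every $2k$-hop spanner of their intersection graph has $\Omega_k(n^{1+4/(5k+C)})$ edges.

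### 3.1 A Division Algebra and Its Tree

Let $L=\mathbb Q(\sqrt2)$ and $\mathcal O=\mathbb Z[\sqrt2]$, with Galois conjugation $x\mapsto\bar x$. Let $F$ be the real cyclic quartic subfield of $\mathbb Q(\zeta_{17})$. Put $E=FL$, and let $\sigma$ generate $\operatorname{Gal}(E/L)$. Define
$$D=E\oplus Ez\oplus Ez^2\oplus Ez^3,\qquad zx=\sigma(x)z\ \ (x\in E),\qquad z^4=\gamma:=\frac{3+\sqrt2}{3-\sqrt2}.$$
Since 7 is a primitive root modulo 17, the prime $3+\sqrt2$ is inert in $E$. At this prime, $\gamma$ has valuation 1, while every norm from $E$ has valuation divisible by 4. By Wedderburn's criterion, $D$ is a division algebra (see [13] for background). Its dimension over $\mathbb Q$ is 32.

As $\gamma\bar\gamma=1$, the algebra has an involution $*$ that fixes $F$, conjugates $L$, and maps $z$ to $z^{-1}$. An element $h$ is *Hermitian* if $h^*=h$. The Hermitian elements form a 16-dimensional space over $\mathbb Q$, and their reduced norms are rational.

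Fix an order $\Lambda\subset D$ with $\mathcal O_E\subset\Lambda=\Lambda^*$. One is obtained by intersecting any order containing $\mathcal O_E$ with its image under $*$. Fix a $\mathbb Z$-basis $\lambda_1,\dots,\lambda_{32}$ of $\Lambda$, and let $\|x\|$ be the largest absolute value of a coordinate of $x$. Then $\|xy\|=O(\|x\|\|y\|)$. The reduced norm $\operatorname{Nrd}:\Lambda\to\mathcal O$ is a homogeneous polynomial map of degree 4. The adjugate $\operatorname{adj}(x)=\operatorname{Nrd}(x)x^{-1}$ is a homogeneous polynomial map $\Lambda\to\Lambda$ of degree 3.

We use two standard facts. For a prime $\ell\equiv3\pmod 8$, which is inert in $L$, write $\mathcal O_\ell=\mathbb Z_\ell[\sqrt2]$.

**(F1)** For all sufficiently large such $\ell$, there is an isomorphism $\Lambda\otimes\mathbb Z_\ell\cong M_4(\mathcal O_\ell)$ that takes $\operatorname{Nrd}$ to the determinant and $*$ to the conjugate transpose. Indeed, $\Lambda$ is maximal and split at almost all primes [13], and a unimodular Hermitian form over $\mathcal O_\ell$ has an orthonormal basis.

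**(F2)** Say that a Hermitian matrix over $\mathcal O_\ell$ has *type 1* if its elementary divisors are $(1,1,1,\ell)$, and *type 3* if they are $(1,\ell,\ell,\ell)$. Equip $\mathbb Q_\ell(\sqrt2)^4$ with a Hermitian form of type 1. Consider the $\mathcal O_\ell$-lattices whose Gram matrices have type 1 or 3, and join two of them when one contains the other. The resulting graph is an $(\ell^3+1)$-regular tree. It is the Bruhat–Tits building of the special unitary group of the form, which has relative rank one [15].

Finally, fix a prime $\ell_0\equiv1\pmod r$, and let $F'$ be the subfield of $\mathbb Q(\zeta_{\ell_0})$ of degree $r$. This field is real because $r$ is odd. From now on, $p$ is a large prime such that $p\equiv3\pmod8$, $p\equiv1\pmod{17}$, and $p$ is congruent to a fixed primitive root modulo $\ell_0$. Thus $p$ splits completely in $F$ and is inert in $L$ and $F'$. Types are always taken at $p$.

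### 3.2 Many Short Isometries

**Lemma 4.** Fix $\delta>0$. For large $p$, there are sets $H,H'\subset\Lambda$ of Hermitian elements of types 1 and 3, respectively, a nonempty set $\mathcal E\subset H\times\Lambda$, and elements $\rho\in\mathbb Z$, $b\in p\mathcal O\setminus\{0\}$, $s_0\in\Lambda$ with the following properties:

1. each $h\in H$ has $\|h\|=O(p^{1/4})$ and $\operatorname{Nrd}h=\rho$, and each $h'\in H'$ has $\|h'\|=O(p^{3/4})$ and $\operatorname{Nrd}h'=\rho b\bar b$;
2. $\|s_0\|\le p^{1/4}$, and each $(h,s)\in\mathcal E$ satisfies $s^*hs\in H'$, $\operatorname{Nrd}s=b$, and $\|s-s_0\|\le\delta p^{1/4}$;
3. $|H|+|H'|=O(p^5)$ and $|\mathcal E|=\Omega\big(p^{3-1/k}(|H|+|H'|)\big)$.

*Proof.* We begin with a remark. Suppose that $0\ne x\in\Lambda$, $\|x\|=O(p^{1/4})$, and $p\mid\operatorname{Nrd}x$. Then $\operatorname{Nrd}x$ is nonzero and has size $O(p)$. Hence it has valuation exactly 1 at $p$, and it takes one of $O(1)$ values.

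**A first form.** A prime ideal of $\mathcal O_F$ above $p$ has index $p$. By the pigeonhole principle, it contains an element $h_0\ne0$ with $\|h_0\|=O(p^{1/4})$. This element is Hermitian, and it has type 1 by the remark.

**Neighbors of a form.** Let $h\in\Lambda$ be Hermitian of type 1. By (F2), $\mathcal O_p^4$ has $p^3+1$ sublattices $J$ of type 3 with respect to $h$. Each has index $p^2$. The subgroup $\{s\in\Lambda:s\mathcal O_p^4\subset J\}$ therefore has index $p^8$ in $\Lambda\cong\mathbb Z^{32}$, so it contains some $s\ne0$ with $\|s\|\le p^{1/4}$. The remark gives $s\mathcal O_p^4=J$, and so $s^*hs$ has type 3. Let $S(h)$ contain one such $s$ for each $J$.

**Balancing the two sides.** If $h'\in\Lambda$ is Hermitian of type 3, then $h'^{\sharp}=\operatorname{adj}(h')/p^2$ lies in $\Lambda$ and is Hermitian of type 1. The map $\sharp$ is injective: $\operatorname{Nrd}(\operatorname{adj}h')=(\operatorname{Nrd}h')^3$ determines the rational number $\operatorname{Nrd}h'$, and hence $\operatorname{adj}h'$ determines $h'$. Starting from $H_0=\{h_0\}$, put
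$$H_j'=\{s^*hs:h\in H_j,\ s\in S(h)\},\qquad H_{j+1}=(H_j')^\sharp .$$
For $j\le5k$, induction shows that the elements of $H_j$ and $H_j'$ have sizes $O(p^{1/4})$ and $O(p^{3/4})$, respectively. The Hermitian elements of $\Lambda$ form a lattice of rank 16, so $|H_j|=O(p^4)$. Consequently, some $j<5k$ satisfies $|H_j'|=|H_{j+1}|\le p^{1/k}|H_j|$.

For this $j$, classify the $(p^3+1)|H_j|$ pairs $(h,s)$ by $\operatorname{Nrd}h$, by $\operatorname{Nrd}s$, and by the cell containing $s$ in a grid of side $\delta p^{1/4}$. There are $O(1)$ classes, and we let $\mathcal E$ be a largest one. Let $H$ and $H'$ consist of the forms $h$ and $s^*hs$ that occur in $\mathcal E$, and let $s_0$ be any $s$ that occurs in it. ∎

### 3.3 The Congruence Graph

Let $\eta\le1$ be a small absolute constant, and apply Lemma 4 with a smaller constant $\delta$. We fix $\eta$ in Lemma 5 and $\delta$ in Lemma 8. Put
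$$S=\{s\in\Lambda:\|s-s_0\|\le\eta p^{1/4}\}.$$
Choose a prime $Q\equiv3\pmod8$ with $p^{k/4+6}\le Q\le2p^{k/4+6}$. Then

> (∗) two elements of $\Lambda$ of size $O(p^6)$ that are congruent modulo $Q$ are equal.

Fix $\nu\in\mathcal O/Q\mathcal O=\mathbb F_{Q^2}$ with $\nu\bar\nu=\rho$. The bipartite graph $\Gamma$ is defined as follows.

- A *left vertex* is an element $X\in\Lambda/Q\Lambda$ with $\operatorname{Nrd}X=\nu$ and $X^*X\equiv h$ for some $h\in H$.
- A *right vertex* is an element $X'\in\Lambda/Q\Lambda$ with $\operatorname{Nrd}X'=\nu b$ and $X'^*X'\equiv h'$ for some $h'\in H'$.
- The vertices $X$ and $X'$ are adjacent if $X'=Xs$ for some $s\in S$.

All vertices are invertible modulo $Q$. By (∗), a vertex determines its form, an edge determines its *label* $s$, and every edge satisfies
$$s^*hs=h',\qquad\operatorname{Nrd}s=b.\tag{1}$$
An edge is *central* if its label satisfies $\|s-s_0\|\le\delta p^{1/4}$.

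**Lemma 5.** The graph $\Gamma$ has $O(p^{15k/4+95})$ vertices, $\Omega(p^{3-1/k}|V(\Gamma)|)$ central edges, and girth greater than $2k$.

*Proof.* **Size analysis.** Nondegenerate Hermitian forms of dimension 4 over $\mathbb F_{Q^2}$ are all equivalent, and the determinant maps the unitary group onto the elements of norm 1. By (F1) and Lemma 4(1), each form in $H\cup H'$ therefore belongs to exactly $|\mathrm{SU}_4(\mathbb F_Q)|=\Theta(Q^{15})$ vertices. Each pair in $\mathcal E$ contributes the same number of central edges. Both counts follow from Lemma 4(3).

**Separation of labels.** We claim that distinct edge labels $s,t$ satisfy
$$t^{-1}s\notin M_4(\mathcal O_p)\quad\text{and}\quad st^{-1}\notin M_4(\mathcal O_p).\tag{2}$$
If $t^{-1}s\in M_4(\mathcal O_p)$, then $\operatorname{adj}(t)(s-t)=b(t^{-1}s-1)$ is a nonzero element of $p\Lambda$. Its size is at most an absolute constant times $\eta p$, which is less than $p$ for small $\eta$. This is impossible. The other case is symmetric.

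**Girth analysis.** Suppose that $X_1,X_1',\dots,X_j,X_j'$ is a cycle with $2\le j\le k$. Write $X_i'=X_is_i=X_{i+1}t_i$, with indices modulo $j$. Then $s_i\ne t_i$ and $t_i\ne s_{i+1}$. In $D$, define
$$W_1=1,\qquad W_{i+1}=W_is_it_i^{-1},\qquad W=W_{j+1}.$$
Let $h_1$ be the form of $X_1$. By (1), the lattices
$$W_1\mathcal O_p^4,\quad W_1s_1\mathcal O_p^4,\quad W_2\mathcal O_p^4,\quad W_2s_2\mathcal O_p^4,\quad\dots,\quad W\mathcal O_p^4$$
form a walk in the tree of $h_1$. By (2), this walk does not backtrack. Hence $W\ne1$, and $\operatorname{Nrd}(1-W)\ne0$ because $D$ is a division algebra.

Consider the matrix $Z\in M_j(\Lambda)$ whose nonzero entries are $Z_{ii}=t_i$ and $Z_{i,i+1}=-s_{i+1}$, with cyclic indices. Its reduced norm lies in $\mathcal O$. It is a polynomial of degree $4j$ in the coordinates of the entries, so it has size $O(p^j)$. Block elimination gives
$$\operatorname{Nrd}Z=b^j\operatorname{Nrd}(1-t_1^{-1}s_2t_2^{-1}s_3\cdots t_j^{-1}s_1)=b^j\operatorname{Nrd}(1-W)\ne0 .$$
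Since the cycle closes up, $W\equiv1$ modulo $Q$ in $\Lambda\otimes\mathbb Z_Q$. Thus $Q^4$ divides $\operatorname{Nrd}Z$. This contradicts $Q^4\ge p^{k+24}$. ∎

### 3.4 Lifting to Real Space: Proof of Lemma 3

Let
$$R=\mathcal O_E\otimes_{\mathbb Z}\mathcal O_{F'},\qquad M=\Lambda\otimes_{\mathbb Z}\mathcal O_{F'} .$$
The ring $R$ is an order of rank $8r$ in the real field $K=EF'$. The group $M$ is a left $\Lambda$-module and a right $R$-module, and the two actions commute. Since $M\otimes\mathbb Q$ has dimension 4 over $K$, a choice of $K$-basis embeds $M$ in $\mathbb R^4$. Under this embedding, **right multiplication by $\xi\in R$ is multiplication by a real scalar.**

Fix a $\mathbb Z$-basis $\theta_1,\dots,\theta_r$ of $\mathcal O_{F'}$. We also write $g=\sum_i g_i\otimes\theta_i$ as a tuple $(g_1,\dots,g_r)\in\Lambda^r$, and put $\|g\|=\max_i\|g_i\|$. Let
$$e=(\lambda_1,\dots,\lambda_{32},0,\dots,0)\in M .$$
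Let $\Xi\subset R$ consist of the $p^{8r}$ elements whose coordinates in a fixed $\mathbb Z$-basis lie in $[0,p)$. The first lemma says that remainders are unique.

**Lemma 6.** If $s$ is an edge label of $\Gamma$, and $\xi,\xi'\in\Xi$ satisfy $e(\xi-\xi')\in sM$, then $\xi=\xi'$.

*Proof.* We have $\mathcal O_E/p\cong\mathbb F_{p^2}^4$. For large $p$, this ring embeds in $\Lambda/p\Lambda\cong M_4(\mathbb F_{p^2})$. After conjugation, it is the ring of diagonal matrices. Since $p\mid\operatorname{Nrd}s$, there is a nonzero row vector $\varphi$ with $\varphi s=0$. The map $\lambda\mapsto\varphi\lambda$ is a surjection $\Lambda\to\mathbb F_{p^2}^4$ that vanishes on $s\Lambda$.

Tensor this map with $\mathcal O_{F'}$. As $p$ is inert in $F'$ and $r$ is odd, we obtain a map $\pi:M\to\mathbb F_{p^{2r}}^4$ that vanishes on $sM$. The ring $R/pR\cong\mathbb F_{p^{2r}}^4$ acts coordinatewise on the target.

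The vectors $\varphi\lambda_i$ span $\mathbb F_{p^2}^4$, and the residues of the $\theta_i$ are independent over $\mathbb F_{p^2}$. Hence all four coordinates of $\pi(e)$ are nonzero. Thus $\pi(e)(\xi-\xi')=0$ implies $\xi-\xi'\in pR$, and so $\xi=\xi'$. ∎

Next we choose the quotients. Put $g^\circ=(p,0,\dots,0)$ and $m=\lfloor\delta p\rfloor$. Let $\mathcal G$ be the set of $g\in M$ such that all coordinates of $g-g^\circ$ lie in $[0,m)$ and $g_1,\dots,g_r$ generate the additive group $\Lambda$.

**Lemma 7.** For large $p$, we have $|\mathcal G|\ge\frac12m^{32r}$.

*Proof.* Choose $g$ uniformly from the box. If its components do not generate $\Lambda$, then some nonzero linear form modulo a prime $\ell$ vanishes on all of them. We may take $\ell\le m^{33}$: either the rank is less than 32 and $\ell=2$ works, or $\ell$ divides a nonzero minor of size $O(p^{32})$.

A fixed form vanishes on a given $g_i$ with probability at most $\lceil m/\ell\rceil/m\le\ell^{-1/33}$. The failure probability is therefore at most
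$$\sum_{\ell\text{ prime}}\ell^{32-r/33}\le\sum_{\ell\text{ prime}}\ell^{-2}<\tfrac12 .\qquad∎$$

There is an absolute constant $C_1$, independent of $\delta$, such that for large $p$ the box
$$\mathcal A=\{a\in M:\|a-s_0g^\circ\|\le C_1\delta p^{5/4}\}$$
contains $sg-e\xi$ for all central labels $s$, all $g\in\mathcal G$, and all $\xi\in\Xi$. This follows from
$$sg-e\xi-s_0g^\circ=(s-s_0)g+s_0(g-g^\circ)-e\xi$$
and $\|e\xi\|=O(p)$. Note that $|\mathcal A|=O(p^{40r})$.

**Construction of $G$.** For a left vertex $X$, let $\beta_X\in M$ be the representative of $Xe\in M/QM$ with coordinates in $[0,Q)$. Let $C_2$ be a large absolute constant.

- A *point vertex* is a tuple $(X',g,\xi,w)$. Here $X'$ is a right vertex, $g\in\mathcal G$, $\xi\in\Xi$, and $w\in M$ has coordinates in $[0,pQ)$ and satisfies $w\equiv X'g\pmod Q$. It is represented by the point $(\xi,w)\in\mathbb R^5$.
- A *line vertex* is a tuple $(X,a,\alpha)$. Here $X$ is a left vertex, $a\in\mathcal A$, and $\alpha\in M$ satisfies $\|\alpha\|\le C_2pQ$ and $\alpha\equiv Xa\pmod Q$. It is represented by the line $\{(\tau,\alpha+\beta_X\tau):\tau\in\mathbb R\}$.

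Two such vertices are adjacent in $G$ exactly when the point lies on the line, that is, when
$$w=\alpha+\beta_X\xi .\tag{3}$$

**Lemma 8.** For a sufficiently small constant $\delta$, every edge (3) of $G$ satisfies $X'=Xs$ and $a+e\xi=sg$ for some $s\in S$.

*Proof.* Put $y=a+e\xi$. Reducing (3) modulo $Q$ gives $y_i\equiv X^{-1}X'g_i$ for all $i$. Hence
$$y_1\operatorname{adj}(g_1)g_i\equiv\operatorname{Nrd}(g_1)\,y_i\pmod Q .$$
Both sides have size $O(p^{21/4})$, so they are equal by (∗). Since $g_1\ne0$, the element $s=y_1g_1^{-1}\in D$ satisfies $y=sg$.

By the definition of $\mathcal G$, we can write $1=\sum_i n_ig_i$ with integers $n_i$. Then $s=\sum_i n_iy_i$. In particular, $s\in\Lambda$ and $s\equiv X^{-1}X'\pmod Q$.

It remains to locate $s$. We have $p(s-s_0)=(y_1-ps_0)-s(g_1-p)$. For large $p$, this gives
$$\|s-s_0\|\le2C_1\delta p^{1/4}+C_3\delta\big(\|s-s_0\|+p^{1/4}\big)$$
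with an absolute constant $C_3$. For small $\delta$, we conclude that $\|s-s_0\|\le\eta p^{1/4}$. ∎

*Proof of Lemma 3.* The graph $G$ is representable by construction.

**Girth analysis.** By Lemma 8, sending each tuple to its first entry is a homomorphism $G\to\Gamma$. We check that it is locally injective.

A point vertex and a neighbor $X$ of $X'$ determine the label $s$. They then determine $a=sg-e\xi$ and $\alpha=w-\beta_X\xi$.

A line vertex and a neighbor $X'$ of $X$ also determine $s$. By Lemma 6, at most one $\xi\in\Xi$ satisfies $a+e\xi\in sM$. This $\xi$ determines $g$ and $w$.

Observation 1 and Lemma 5 show that $G$ has girth greater than $2k$.

**Size analysis.** Each right vertex of $\Gamma$ has exactly
$$\mu=|\mathcal G|\cdot p^{8r}\cdot p^{32r}=\Theta(p^{72r})$$
preimages. Each left vertex has $O(p^{40r}\cdot p^{32r})=O(\mu)$ preimages.

Take a central edge $XX'$ with label $s$, and any point vertex $(X',g,\xi,w)$. Put $a=sg-e\xi\in\mathcal A$ and $\alpha=w-\beta_X\xi$. Then $\|\alpha\|\le C_2pQ$ and $\alpha\equiv Xsg-Xe\xi=Xa$. Thus $(X,a,\alpha)$ is an adjacent line vertex. Every central edge of $\Gamma$ therefore lifts to $\mu$ edges of $G$, and Lemma 5 gives the required bounds. ∎

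## 4 A Bound with a Small Additive Constant

For $2\times2$ matrices, a cheaper lifting is available: the rows of a matrix can serve as homogeneous coordinates on a line over $\mathbb Q(\sqrt2)$. The trace argument below follows [9, 10]. All implied constants in this section are absolute.

**Theorem 2.** For every $k\ge2$ and every $n$, there are $n$ points and $n$ lines in $\mathbb R^2$ whose incidence graph has girth greater than $2k$ and $\Omega(n^{1+2/(3k+16)})$ edges. The same lower bound holds for $2k$-hop spanners of segments in $\mathbb R^3$.

Let $p\equiv3\pmod8$ be a large prime, and let $Q$ be a prime with $2(100p)^{k/2}\le Q\le4(100p)^{k/2}$. Put $\delta=10^{-4}$, $m=\lfloor\delta\sqrt p\rfloor$, and $\mu=\lceil\sqrt p\rceil$.

Here $\|x+y\sqrt2\|=\max(|x|,|y|)$, and the size of a vector or matrix is the largest size of an entry. The map $s\mapsto\hat s=s\,(1,\sqrt2)^{\mathsf T}$ is a size-preserving bijection $M_2(\mathbb Z)\to\mathcal O^2$, and $\widehat{Xs}=X\hat s$.

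**Generators.** There are $p+1$ sublattices of index $p$ in $\mathbb Z^2$. A nonzero vector of length at most $\sqrt p/3$ lies in only one of them, so at least $p/2$ of them contain no such vector. Their reduced bases give $p/2$ matrices with determinant $p$ and size at most $4\sqrt p$. By the pigeonhole principle, a set $S$ of $\Omega(p)$ of these matrices lies within $\delta\sqrt p$ of some $s_0\in S$. Put
$$S^+=\{s\in M_2(\mathbb Z):\det s=p,\ \|s-s_0\|\le50\delta\sqrt p\}.$$
For distinct $s,t\in S^+$, the matrix $s\operatorname{adj}(t)-pI=(s-t)\operatorname{adj}(t)$ is nonzero and has size at most $p/10$. Together with the symmetric estimate, this gives
$$s\operatorname{adj}(t)\not\equiv0,\qquad\operatorname{adj}(t)s\not\equiv0\pmod p.\tag{4}$$

**Lines.** Consider the $4\times2$ matrices
$$A=\begin{pmatrix}\mu I+\alpha\\ X+Q\beta\end{pmatrix}.$$
Here $X\in M_2(\mathbb Z)$ has entries in $[0,Q)$ and satisfies $\det X\equiv1\pmod Q$. The matrices $\alpha,\beta\in M_2(\mathcal O)$ have all coefficients in $[0,m)$. The upper block $T=\mu I+\alpha$ is nonsingular, since $\|\alpha\xi\|\le6\delta\mu\|\xi\|$ for $\xi\in L^2$. Let $\mathcal L$ be the set of those $A$ that have rank 2 modulo every prime ideal of $\mathcal O$.

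**Lemma 9.** $|\mathcal L|=\Theta(Q^3p^8)$.

*Proof.* There are $\Theta(Q^3m^{16})$ matrices in all. Fix $X$, and choose $\alpha,\beta$ at random. The lower block has rank 2 at the primes above $Q$. Let $\mathfrak l$ be a prime above $\ell\ne Q$. Each entry of $A$ lies in a prescribed class modulo $\mathfrak l$ with probability at most $\varepsilon_\ell=1/\ell+1/m$.

The rank can drop in two ways. First, $T$ may vanish modulo $\mathfrak l$. Given $T_{11}\neq 0$, this concerns $O(\log p)$ primes and has probability at most $\varepsilon_\ell^3$ for each. Second, $T$ may have rank 1, with both lower rows in its row space. Given $T$, this concerns the $O(\log p)$ primes dividing $\det T$ and has probability at most $\varepsilon_\ell^2$ for each.

There is one prime ideal above each of $2,3,5$, and there are at most two above any other prime. The failure probability is thus at most $\sum_{\mathfrak l}(\ell^{-2}+\ell^{-3})+o(1)<4/5$. ∎

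*Proof of Theorem 2.* Let $\mathcal P=\{A\hat s:A\in\mathcal L,\ s\in S\}\subset\mathcal O^4$. Join $w\in\mathcal P$ to $A\in\mathcal L$ if $w$ lies in the real column span of $A$. This graph is representable in $\mathbb{RP}^3$.

**Size analysis.** The upper half of a vector in $\mathcal P$ has size $O(p)$, which leaves $O(p^4)$ choices. The lower half has size $O(Qp)$ and reduces modulo $Q$ to a matrix of determinant $p$, which leaves $O(Q^3p^4)$ choices. By Lemma 9, the graph has $\Theta(Q^3p^8)$ vertices and average degree $\Omega(p)$.

**Edge labels.** Suppose that $w=A_1\hat s_1$, with $A_1\in\mathcal L$ and $s_1\in S$, lies in the span of $A$. The $2\times2$ minors of $A$ generate the unit ideal, so $w=A\hat s$ for some $s\in M_2(\mathbb Z)$.

The upper blocks give $\|s-s_1\|\le6\delta(\|s\|+\|s_1\|)$, whence $\|s-s_1\|\le49\delta\sqrt p$. The lower blocks give $\det s\equiv p\pmod Q$. Since $|\det s|\le50p$ and $Q\ge200p$, we obtain $s\in S^+$.

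Moreover, $w$ and $s$ determine $A$. Reduction modulo $Q$ determines $X$. Write $\hat s=(u,v)^{\mathsf T}$. Two different choices of $(\alpha,\beta)$ would give a nonzero pair $(\xi_1,\xi_2)\in\mathcal O^2$ of size less than $m$ with $\xi_1u+\xi_2v=0$. The ideal $(u,v)$ contains the subgroup $\mathbb Zu+\mathbb Zv$ of index $p$. As $p$ is inert, this ideal is $\mathcal O$. Hence $(\xi_1,\xi_2)=\lambda(v,-u)$ with $0\ne\lambda\in\mathcal O$. The subgroup $\mathbb Z\xi_1+\mathbb Z\xi_2$ then has finite index at least $p$. But this index is a determinant of size at most $2m^2<p$, a contradiction.

**Girth analysis.** Suppose that $A_1,w_1,\dots,A_j,w_j$ is a cycle with $j\le k$, and write $w_i=A_i\hat s_i=A_{i+1}\hat t_i$. Then $s_i\ne t_i$ and $t_i\ne s_{i+1}$. Put
$$W=s_1\operatorname{adj}(t_1)\cdots s_j\operatorname{adj}(t_j).$$
Modulo $p$, every factor has rank 1, and cyclically consecutive factors have nonzero product by (4). Therefore $p\nmid\operatorname{tr}W$.

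The lower blocks give $W\equiv p^jI\pmod Q$. Since $\det W=p^{2j}$, it follows that $Q^2$ divides
$$\det(W-p^jI)=p^j(2p^j-\operatorname{tr}W).$$
Each factor of $W$ has Frobenius norm at most $10\sqrt p$, so $|2p^j-\operatorname{tr}W|\le2(100p)^k<Q^2$. Thus $\operatorname{tr}W=2p^j$, a contradiction.

The graph has at most $(C_4p)^{(3k+16)/2}$ vertices for an absolute constant $C_4$. If $n^{2/(3k+16)}$ is large, choose $p$ proportional to it and apply Lemmas 1 and 2. Otherwise a matching has enough edges. ∎

## 5 Nearly Optimal Bounds for Simplices in Higher Dimensions

For $k\in\{3,5\}$, generalized polygons attain the general bound [2]. We use them in the following form [16]. Let $(k,m)$ be $(3,3)$ or $(5,6)$. For every prime $q$, the projective space $\mathrm{PG}(m,q)$ contains $\Theta(q^k)$ points and $\Theta(q^k)$ lines whose incidence graph is $(q+1)$-regular and has girth $2k+2$. These are the symplectic quadrangle and the split Cayley hexagon.

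**Theorem 3.** Let $k\in\{3,5\}$ and $d\ge13$. For every large $n$, there are $n$ simplices in $\mathbb R^d$ such that every $2k$-hop spanner of their intersection graph has $\Omega_d(n^{1+1/k-O(1/d)})$ edges.

*Proof.* We keep the carries modulo $q$ small by writing residues in digits, a device familiar from lattice cryptography [6]. Put
$$h=\left\lfloor\frac{d-m}{m+1}\right\rfloor,\qquad B=\lceil q^{1/h}\rceil,\qquad U=(m+1)hB .$$
For each point $x$ of the polygon, fix homogeneous coordinates in $[0,q)$ and expand them in base $B$. This gives an integer vector $\tilde x\in[0,B)^{(m+1)h}$.

A line $\ell$ is defined by $m-1$ linear equations. Hence there are integer vectors $y_1,\dots,y_{m-1}\in[0,q)^{(m+1)h}$ such that $x\in\ell$ if and only if $q\mid y_i\cdot\tilde x$ for all $i$. Note that $0\le y_i\cdot\tilde x<Uq$.

Take the vertices $(x,u)$ and $(\ell,v)$, where $u\in[0,2U)^{m-1}$ and $v\in[0,U)^{m-1}$ are integer vectors. Join them if
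$$y_i\cdot\tilde x=q(u_i-v_i)\qquad\text{for all }i .$$
Each vertex $(\ell,v)$ has exactly $q+1$ neighbors. Forgetting $u$ and $v$ is a locally injective homomorphism to the polygon, so the girth is at least $2k+2$. The number of vertices is $\Theta_d(q^{k+(m-1)/h})$.

The equations are affine in $(\tilde x,u)$, a vector with at most $d-1$ coordinates. By Lemma 2, the graph is an intersection graph of simplices in $\mathbb R^d$. Choose $q$ as large as possible subject to having at most $n$ vertices, and pad with isolated simplices. The number of edges is $\Omega_d(n^{1+1/(k+(m-1)/h)})$. ∎

## 6 Outlook

For segments in $\mathbb R^3$ and $2k-1$ hops, the worst-case spanner size lies between $n^{1+(4/5-o(1))/k}$ and $O(n^{1+1/k})$ as $k\to\infty$. This is the same asymptotic gap as for arbitrary graphs. We have not proved a new upper bound. In particular, we leave open whether semi-algebraic graphs of a *fixed* complexity admit $(2k-1)$-hop spanners with $o(n^{1+1/k})$ edges for $k\ge3$.

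The constant $C$ in Theorem 1 is far from optimized, and most of it comes from the union bound in Lemma 7. How small can it be made? More broadly, our lifting relies on the arithmetic structure of $\Gamma$. Is the best girth constant of planar point–line incidence graphs equal to that of abstract graphs, whatever its value?
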